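\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Rule}{Rule}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}}

\title{Linear Kernels and Constant-Factor Approximations for\\ Transitivity Editing and Transitivity Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the directed counterparts of \textsc{Cluster Editing} and \textsc{Cluster Deletion}. \textsc{Transitivity Editing} asks to make a digraph transitive by at most $k$ arc insertions and deletions, and \textsc{Transitivity Deletion} allows only deletions. We first give kernels with $3k$ vertices for both problems. This answers a question of Weller, Komusiewicz, Niedermeier, and Uhlmann, whose kernel has $\Oh(k^2)$ vertices. The exponent is optimal: unless \collapse, neither problem has a kernel with $\Oh(k^{1-\eps})$ vertices. We then relate both problems to a directed version of \textsc{Strong Triadic Closure} and obtain deterministic approximation algorithms with ratio $3$ for editing and ratio $2$ for deletion. To our knowledge these are the first constant ratios. Finally, we show that neither problem has a polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$, and that a ratio below $6/5$ is ruled out under the Unique Games Conjecture.
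\end{abstract}

\section{Introduction}

We consider two graph modification problems that arise when a hierarchy is inferred from noisy pairwise data. Suppose that an experiment reports, for every two features $u$ and $v$, whether $u$ implies $v$. The true relation is transitive, but the reported one usually is not, and we would like to correct as few reports as possible. Jacob et al.~\cite{Jacob} used this model to find hierarchies among molecular characteristics of diseases. The obstructions to transitivity are the following triples.

\begin{definition}
A \emph{conflict} of a digraph $G=(V,A)$ is a triple $(u,v,w)$ of distinct vertices with $uv\in A$, $vw\in A$, and $uw\notin A$. The \emph{pairs} of this conflict are $uv$, $vw$, and $uw$. A digraph without conflicts is \emph{transitive}.
\end{definition}

\begin{center}
\begin{minipage}{.9\linewidth}
\textsc{Transitivity Editing (TE)}\\
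\textbf{Input}: A digraph $G=(V,A)$ and an integer $k$.\\
\textbf{Question}: Is there a transitive digraph $(V,R)$ with $|A\sd R|\le k$?
\end{minipage}
\end{center}
\begin{center}
\begin{minipage}{.9\linewidth}
\textsc{Transitivity Deletion (TD)}\\
\textbf{Input}: A digraph $G=(V,A)$ and an integer $k$.\\
\textbf{Question}: Is there a transitive digraph $(V,R)$ with $R\subseteq A$ and $|A\setminus R|\le k$?
\end{minipage}
\end{center}

If input and output are undirected, these problems become \textsc{Cluster Editing} and \textsc{Cluster Deletion}. Grüttemeier and Komusiewicz~\cite{GK} studied \textsc{Cluster Deletion} together with its relaxation \textsc{Strong Triadic Closure} (STC)~\cite{ST}. In STC one only has to mark a weak edge in every induced $P_3$ of the input, and obstructions created by the deletions are ignored. For digraphs the relaxation reads as follows.

\begin{definition}
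A \emph{labeling} of $G=(V,A)$ is a set $W$ of ordered vertex pairs, called \emph{weak}, that contains a pair of every conflict of $G$. The arcs in $A\setminus W$ are \emph{strong}. If $W\subseteq A$, then $W$ is an \emph{STC-labeling}.
\end{definition}

Every solution of TE is a labeling, and every solution of TD is an STC-labeling. The converse fails because modifications can create new conflicts. In this work, we show how to modify a digraph without creating any.

\paragraph{Known Results.}
TD is NP-hard~\cite{Yan}. Böcker et al.~\cite{BBK} showed that TE is fixed-parameter tractable with respect to $k$. Weller et al.~\cite{WKNU} proved that TE is NP-hard even on acyclic digraphs and solved it in $\Oh(2.57^k+n^3)$ time. For both problems they gave kernels with $\Oh(k^2)$ vertices, and with $\Oh(kd)$ vertices on digraphs of maximum degree $d$. They left open whether $\Oh(k)$ vertices suffice in general.

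The approximation results that we know of concern maximization variants, such as finding a largest transitive subgraph~\cite{CGJR,IMA}. They give no guarantee for the number of modifications. We are not aware of a constant-factor approximation for TE or TD.

Much more is known for undirected graphs. \textsc{Cluster Editing} has a $2k$-vertex kernel~\cite{CC} and constant-factor approximations~\cite{ACN}. \textsc{Cluster Deletion} has a $2$-approximation~\cite{VGW} and is as hard to approximate as \textsc{Vertex Cover}~\cite{CX}.

\paragraph{Our Results.}
We determine the optimal kernel size of TE and TD up to lower-order factors, and we show that the best achievable approximation ratio of each problem is a constant larger than one. Table~\ref{tab:results} lists the bounds.

\begin{table}[t]
\centering
\caption{Kernel sizes and approximation ratios. The kernel lower bound holds unless \collapse.}
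\label{tab:results}
\smallskip
\begin{tabular}{lccl}
\hline
 & TE & TD & \\
\hline
Previous kernel (vertices) & $\Oh(k^2)$ & $\Oh(k^2)$ & \cite{WKNU}\\
New kernel (vertices) & $3k$ & $3k$ & Thm.~\ref{thm:kernel}\\
Excluded kernel size (bits) & $\Oh(k^{2-\eps})$ & $\Oh(k^{2-\eps})$ & Thm.~\ref{thm:lower}\\
\hline
Approximation ratio & $3$ & $2$ & Thm.~\ref{thm:approx}\\
NP-hard ratio & $1.07$ & $1.07$ & Thm.~\ref{thm:apx}\\
Unique-Games-hard ratio & $6/5-\eps$ & $6/5-\eps$ & Thm.~\ref{thm:apx}\\
\hline
\end{tabular}
\end{table}

Our kernels resemble the $4k$-vertex kernel for STC in~\cite{GK}. That kernel uses an exchange argument to show that an optimal labeling separates the neighborhood of a large closed critical clique from the rest of the graph. Along this \emph{weak cut} the instance falls apart, and the vertices that remain are charged to weak edges. In a digraph such a cut need not exist, since a transitive digraph may be connected and almost arbitrary in structure. We therefore cut the set of \emph{vertex pairs} instead of the set of vertices. A suitable vertex set $Z$ settles some of the pairs, and any solution can be made to follow $Z$ on these pairs without a change elsewhere (Proposition~\ref{prop:cut}). Together with a matching argument, this gives the kernels.

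The same proposition, applied to one vertex at a time, turns a labeling $W$ into a solution with at most $3|W|$ modifications, or at most $2|W|$ deletions for an STC-labeling. A fractional version of this argument gives the approximation algorithms. Both lower bounds follow from one reduction, which resembles the expanded graphs of~\cite{GK}.

\paragraph{Related Work.}
Choosing pivot vertices to repair conflicts goes back to Ailon et al.~\cite{ACN}, and we select pivots deterministically in the manner of van Zuylen and Williamson~\cite{ZW}. Veldt~\cite{Veldt} turned undirected STC-labelings into clusterings by pivoting; see also~\cite{AT}. Our rounding threshold for TD is the one that Veldt et al.~\cite{VGW} use for \textsc{Cluster Deletion}. In these algorithms a pivot splits the vertex set, which is not the case here.

The closest pivot rule is that of Cohen-Addad et al.~\cite{CFLM} for repairing metrics. It also creates no new violations, but it may change a distance many times, and its ratio is $\Theta(\log n)$. Our pivots modify each pair at most once. Bandyapadhyay et al.~\cite{BLLSSSX} recently gave a linear kernel for the metric problem.

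Certifying modifications by a matching between pairs and vertices is a known kernelization technique. It was used for edge-disjoint triangles~\cite{MPS} and, under the name conflict packing, for tournaments and rooted triplets~\cite{PPT}. The new ingredients of our kernel are Proposition~\ref{prop:cut} and Lemma~\ref{lem:hall}. The latter makes an initial packing unnecessary.

\section{Preliminaries}

\paragraph{Graph Theory.}
Digraphs have no loops or parallel arcs, but may contain both $uv$ and $vu$. We write $n$ for the number of vertices. A \emph{pair} is an ordered pair of distinct vertices. To \emph{flip} a pair means to delete it if it is an arc and to insert it otherwise. When $V$ is fixed, we identify a digraph with its arc set.

In a conflict $(u,v,w)$, we call $v$ the \emph{middle} vertex and $uw$ the \emph{closing} pair. The pairs $vw$, $uw$, and $uv$ are \emph{opposite} to $u$, $v$, and $w$, respectively. For $z\in V$, let $F(z)$ be the set of all pairs that are opposite to $z$ in some conflict. For $Z\subseteq V$, let $F(Z):=\bigcup_{z\in Z}F(z)$.

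\paragraph{Parameterized Algorithmics.}
A \emph{kernelization} is a polynomial-time algorithm that decides an instance or replaces it by an equivalent one whose size is bounded in terms of $k$. A \emph{compression} may output an instance of any fixed problem. A reduction rule is \emph{safe} if it preserves the answer. See~\cite{Cyg} for background. We use the following result of Dell and van Melkebeek~\cite{DM}: for every $\eps>0$, \textsc{Vertex Cover} on $n$-vertex graphs has no compression to $\Oh(n^{2-\eps})$ bits unless \collapse.

\section{Problem Kernels}

We first give the $3k$-vertex kernels and then the lower bound. The following notions take the place of weak cuts.

\begin{definition}
A set $Z\subseteq V$ is \emph{scattered} in $G=(V,A)$ if every conflict has at most one vertex in $Z$. Write $u\to v$ if $u=v$ or $uv\in A$. For a scattered set $Z$, define the sets of pairs
\begin{align*}
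P&:=\{uv \mid u\to z\to v\text{ for some }z\in Z\},\\
Q&:=\{uv \mid \text{for all }z\in Z:\ (v\to z\Rightarrow u\to z)\text{ and }(z\to u\Rightarrow z\to v)\}.
\end{align*}
The pairs in $Q\setminus P$ are \emph{open}, and all other pairs are \emph{settled}. For a set $R$ of pairs, let
\[ R^Z:=P\cup(R\cap Q). \]
\end{definition}

Informally, if no pair with an endpoint in $Z$ is modified, then a solution must contain $P$ and must be contained in $Q$. The next proposition says that $Z$ has no further influence.

\begin{proposition}\label{prop:cut}
Let $Z$ be scattered in $G=(V,A)$, and let $R$ be any set of pairs.
\begin{enumerate}
\item[(a)] $P\subseteq Q$. The set $R^Z$ agrees with $R$ on the open pairs and with $A^Z$ on the settled pairs.
\item[(b)] $A^Z=A\sd F(Z)$. Every pair that is in $F(Z)$ or has an endpoint in $Z$ is settled.
\item[(c)] Every conflict of $R^Z$ consists of three open pairs and is thus a conflict of $R$. In particular, if $R$ is transitive, then so is $R^Z$.
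\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $a\to b\to c$ and at most one of $a,b,c$ is outside $Z$, then $a\to c$. This is trivial when two of the three vertices coincide, and otherwise it holds because $Z$ is scattered.

Let $uv\in P$, say $u\to z\to v$ with $z\in Z$, and let $z'\in Z$. If $v\to z'$, then $z\to v\to z'$ gives $z\to z'$, and $u\to z\to z'$ gives $u\to z'$. If $z'\to u$, then $z'\to u\to z$ gives $z'\to z$, and $z'\to z\to v$ gives $z'\to v$. Hence $uv\in Q$. The second claim is immediate from the definition of $R^Z$.

(b) By (a), we have $A\sd A^Z=(P\setminus A)\cup(A\setminus Q)$, and all pairs in this set are settled.

First, let $uv$ have an endpoint $z\in Z$. Using this $z$ in the definitions shows that $uv\in P$ if $uv\in A$, and that $uv\notin Q$ if $uv\notin A$. So $uv$ is settled and does not belong to $A\sd A^Z$. It does not belong to $F(Z)$ either, since $Z$ is scattered.

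Second, let $u,v\notin Z$. Then $uv\in P\setminus A$ if and only if $(u,z,v)$ is a conflict for some $z\in Z$. Moreover, $uv\in A\setminus Q$ if and only if $(u,v,z)$ or $(z,u,v)$ is a conflict for some $z\in Z$. Hence $A\sd A^Z=F(Z)$.

(c) Let $(u,v,w)$ be a conflict of $R^Z$. Then $uv,vw\in Q$ and $uw\notin P$. Composing the implications in the definition of $Q$ gives $uw\in Q$.

Assume that $uv\in P$, say $u\to z\to v$ with $z\in Z$. Since $vw\in Q$, we get $z\to w$ and hence $uw\in P$, a contradiction. Similarly, $v\to z\to w$ and $uv\in Q$ would give $u\to z$ and hence $uw\in P$. So all three pairs are in $Q\setminus P$.
\end{proof}

\subsection{A $3k$-Vertex Kernel for Both Problems}

We treat both problems at once. For TE, every vertex is \emph{eligible}. For TD, a vertex is eligible if it is not the middle vertex of any conflict. Hence, in the case of TD, the set $F(z)$ contains only arcs when $z$ is eligible.

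We say that $F(Z)$ can be \emph{matched into} $Z$ if there are distinct vertices $z_e\in Z$, one for each $e\in F(Z)$, such that $e\in F(z_e)$.

\begin{Rule}\label{rule}
Let $Z$ be a nonempty scattered set of eligible vertices such that $F(Z)$ can be matched into $Z$. Flip all pairs in $F(Z)$, decrease $k$ by $|F(Z)|$, and remove $Z$.
\end{Rule}

\begin{proposition}\label{prop:safe}
Rule~\ref{rule} is safe for TE and for TD.
\end{proposition}

\begin{proof}
Let $f:=|F(Z)|$. By Proposition~\ref{prop:cut}(b), the reduced digraph $G'$ is the restriction of $A^Z$ to $V\setminus Z$.

First, let $R$ be transitive with $|A\sd R|\le k$. For every $e\in F(Z)$, take a conflict in which $e$ is opposite to $z_e$. Its pairs are $e$, which has no endpoint in $Z$, and two pairs whose only endpoint in $Z$ is $z_e$. Hence these $f$ conflicts have no pair in common, and all their pairs are settled. Each of them contains a pair of $A\sd R$. It follows that $R$ and $A$ differ on at most $k-f$ open pairs.

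By Proposition~\ref{prop:cut}, the set $R^Z$ is transitive and $|A^Z\sd R^Z|\le k-f$. Its restriction to $V\setminus Z$ is therefore a solution for $(G',k-f)$. In the case of TD, note that $R\subseteq A$ implies $R^Z\subseteq A^Z$.

Conversely, let $R$ be a transitive arc set on $V\setminus Z$ that differs from $G'$ on at most $k-f$ pairs. Regard $R$ as a digraph on $V$ in which the vertices of $Z$ are isolated. Then $R^Z$ is transitive. It agrees with $A^Z$ on the settled pairs and with $R$ on the open pairs, and all open pairs lie inside $V\setminus Z$. Thus $|A^Z\sd R^Z|\le k-f$, and so $|A\sd R^Z|\le k$. In the case of TD, we have $R\subseteq A^Z$ and $F(Z)\subseteq A$, which gives $R^Z\subseteq A^Z\subseteq A$.
\end{proof}

It remains to find a set $Z$ for the rule. Call $Z$ \emph{deficient} if $|F(Z)|<|Z|$. Deficient sets can be found by bipartite matching, and the next lemma shows that the minimal ones are automatically scattered.

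\begin{lemma}\label{lem:hall}
Every inclusion-minimal deficient set is scattered.
\end{lemma}

\begin{proof}
Let $Z$ be such a set. Let $Y$ consist of the vertices of $Z$ that lie in a conflict together with another vertex of $Z$, and assume that $Y\neq\emptyset$. Let $F'$ be the set of pairs in $F(Z)$ that have an endpoint in $Z$.

We claim that $|F'|\ge|Y|$. Let every pair in $F'$ distribute one token evenly among its endpoints in $Z$. Consider $y\in Y$ and a conflict on the vertices $y,z,u$ with $z\in Z$.

\textbf{Case 1:} $u\notin Z$. The pair of this conflict with endpoints $y$ and $u$ is opposite to $z$. It belongs to $F'$ and gives its whole token to $y$.

\textbf{Case 2:} $u\in Z$. Both pairs of this conflict that have the endpoint $y$ belong to $F'$, and each gives half a token to $y$.

This proves the claim. By the definition of $Y$, no pair in $F(Z\setminus Y)$ has an endpoint in $Z$. Therefore,
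\[ |F(Z\setminus Y)|\le|F(Z)|-|F'|<|Z|-|Y|=|Z\setminus Y|. \]
So $Z\setminus Y$ is deficient, which contradicts the minimality of $Z$.
\end{proof}

\begin{proposition}\label{prop:find}
In $\Oh(n^3)$ time, one can either find a set $Z$ to which Rule~\ref{rule} applies, or choose distinct pairs $e_v\in F(v)$ for all eligible vertices $v$.
\end{proposition}

\begin{proof}
List all conflicts. Build a bipartite graph that joins every eligible vertex $v$ to the pairs in $F(v)$, keeping only $n$ of these pairs if there are more. This graph has $\Oh(n^2)$ edges, so augmenting paths yield a maximum matching in $\Oh(n^3)$ time. If the matching covers all eligible vertices, we are done.

Otherwise, let $z_0$ be an unmatched eligible vertex, and let $Z$ be the set of eligible vertices reachable from $z_0$ by alternating paths, including $z_0$. Since the matching is maximum, it pairs the neighbors of $Z$ bijectively with $Z\setminus\{z_0\}$. In particular, $Z$ has fewer than $n$ neighbors, so no pair was discarded for a vertex of $Z$. Thus $F(Z)$ is matched into $Z$, and $Z$ is deficient.

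For every $z\in Z$, exchanging the matching along an alternating path from $z_0$ to $z$ gives a matching that covers $Z\setminus\{z\}$. Hence no proper subset of $Z$ is deficient. By Lemma~\ref{lem:hall}, the set $Z$ is scattered.
\end{proof}

\begin{theorem}\label{thm:kernel}
TE and TD have kernels with at most $3k$ vertices, computable in $\Oh(n^4)$ time.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:find} and Rule~\ref{rule} until the second outcome of the proposition occurs. Every application removes a vertex, so this takes $\Oh(n^4)$ time. Let $(G,k)$ be the resulting instance. We reject if $G$ has more than $3k$ vertices, which includes the case $k<0$.

To see that this is correct, let $W$ be the set of pairs modified by a solution, where $|W|\le k$. At most $2k$ vertices are endpoints of pairs in $W$. Let $v$ be any other vertex. Then $v$ is eligible: in the case of TD, a conflict with middle vertex $v$ would force $W$ to contain an arc at $v$.

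Consider a conflict in which $e_v$ is opposite to $v$. Its other two pairs have the endpoint $v$ and are therefore not in $W$. Hence $e_v\in W$. Since the pairs $e_v$ are distinct, there are at most $k$ such vertices $v$.
\end{proof}

\subsection{A Matching Lower Bound}

The kernels above have $\Oh(k^2)$ bits. We now show that this cannot be improved by a polynomial factor. The expanded graphs of~\cite{GK} encode a clique as the strong neighborhood of a universal vertex. In a digraph, the strong in-neighbors and out-neighbors of a vertex $c$ form only a biclique. Our reduction has a gadget that ties the two sides together.

\begin{definition}
Let $H$ be an undirected graph with vertex set $\{1,\dots,N\}$. The digraph $D(H)$ has a vertex $c$ and four vertices $a_i,u_i,w_i,b_i$ for every $i$. The five \emph{special arcs} of $i$ are, in this order,
\[ u_ic,\qquad a_iu_i,\qquad u_iw_i,\qquad w_ib_i,\qquad cw_i. \]
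For every ordered pair of distinct nonadjacent vertices $i,j$ of $H$, there are also four \emph{filler arcs}, leading from $a_i$ and $u_i$ to $w_j$ and $b_j$.
\end{definition}

The digraph $D(H)$ is acyclic, since all arcs respect the order $a,u,c,w,b$.

\begin{lemma}\label{lem:reduction}
\leavevmode
\begin{enumerate}
\item[(a)] If $H$ has a vertex cover $C$, then $D(H)$ can be made transitive by $2N+|C|$ deletions.
\item[(b)] Given a labeling $W$ of $D(H)$, one can compute in polynomial time a vertex cover of $H$ with at most $|W|-2N$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
We list the paths of length two in $D(H)$. Only $u_i$, $w_i$, and $c$ have both incoming and outgoing arcs.
\begin{itemize}
\item The only arc into $u_i$ is $a_iu_i$. It yields the conflicts $(a_i,u_i,c)$ and $(a_i,u_i,w_i)$. All other paths through $u_i$ are closed by filler arcs.
\item The only arc out of $w_i$ is $w_ib_i$. It yields the conflicts $(u_i,w_i,b_i)$ and $(c,w_i,b_i)$. All other paths through $w_i$ are closed by filler arcs.
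\item The path $(u_i,c,w_j)$ is a conflict if $\{i,j\}$ is an edge of $H$. It is closed by $u_iw_i$ if $i=j$, and by a filler arc in the remaining case.
\end{itemize}
Thus there is one conflict for every two consecutive special arcs of a vertex $i$, and there are two conflicts for every edge of $H$. All arcs in conflicts are special, and distinct conflicts have distinct closing pairs.

(a) For $i\in C$, delete the first, third, and fifth special arc of $i$. For $i\notin C$, delete the second and the fourth. These are $2N+|C|$ arcs, and every conflict loses one of its arcs. The only deleted arc that closed a path is $u_iw_i$, and it is deleted together with the path $(u_i,c,w_i)$. So no conflict is created.

(b) Replace every closing pair in $W$ by an arc of its unique conflict. This gives a labeling $W'$ with $|W'|\le|W|$ that contains an arc of every conflict. Let $C$ be the set of all $i$ with $u_ic\in W'$ or $cw_i\in W'$. The conflicts $(u_i,c,w_j)$ show that $C$ is a vertex cover of $H$.

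Of any two consecutive special arcs of $i$, at least one is in $W'$. Hence $W'$ contains at least two special arcs of $i$, and at least three if it contains the first or the last one. It follows that $|W'|\ge 2N+|C|$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\eps>0$. Unless \collapse, neither TE nor TD has a compression to $\Oh(k^{2-\eps})$ bits, even on acyclic digraphs. In particular, neither has a kernel with $\Oh(k^{1-\eps})$ vertices.
\end{theorem}

\begin{proof}
Let $(H,t)$ be a \textsc{Vertex Cover} instance with $N$ vertices and $t\le N$. By Lemma~\ref{lem:reduction}, it is equivalent to $(D(H),2N+t)$, read as an instance of either problem. The new parameter is at most $3N$. A compression as in the statement would thus compress \textsc{Vertex Cover} to $\Oh(N^{2-\eps})$ bits, and~\cite{DM} applies. The second claim follows by encoding the kernel as an adjacency matrix.
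\end{proof}

\section{Strong Triadic Closure and Approximation}

We now minimize the number of modifications. To \emph{pivot} on a vertex $p$ means to flip all pairs in $F(p)$, where $F$ refers to the current digraph. A single vertex is always a scattered set. Hence Proposition~\ref{prop:cut} with $Z=\{p\}$ and $R=A$ gives the following.

\begin{corollary}\label{cor:pivot}
After pivoting on $p$, every conflict was already a conflict before, does not contain $p$, and contains no pair that has just been flipped.
\end{corollary}

All algorithms of this section first choose a digraph $S$ and then make it transitive by the next lemma. The number $\delta(e)$ will bound how much the cost of flipping $e$ exceeds the budget of $e$.

\begin{lemma}\label{lem:pivot}
Let $(V,S)$ be a digraph, and let every pair $e$ have a number $\delta(e)\in\mathbb{Q}$. Assume that $\delta(e)\ge0$ for all $e\in S$, and that
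\[ \delta(uv)+\delta(vw)+\delta(uw)\le 0\qquad\text{for every conflict }(u,v,w)\text{ of }S. \]
Then a transitive digraph $(V,R)$ with the following properties can be computed with $\Oh(n^3)$ arithmetic operations:
\begin{enumerate}
\item[(a)] $\sum_{e\in S\sd R}\delta(e)\le0$;
\item[(b)] every pair in $R\setminus S$ is the closing pair of a conflict of $S$;
\item[(c)] if $S$ has no cycle of length two, then neither has $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $S$ and pivot until no conflict is left. By Corollary~\ref{cor:pivot} and induction, the conflicts of the current digraph are exactly those conflicts of $S$ in which no pair has been flipped. So every pair is flipped at most once, every vertex is a pivot at most once, and (b) holds.

For a vertex $p$, let $s(p)$ be the sum, over all current conflicts that contain $p$, of the $\delta$-value of the pair opposite to $p$. Every conflict contributes its three $\delta$-values to $\sum_p s(p)$, so this sum is at most zero. As long as there is a conflict, some vertex $p$ that lies in a conflict thus has $s(p)\le0$. We pivot on such a vertex.

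A non-arc $uw\in F(p)$ occurs exactly once in $s(p)$, namely for the conflict $(u,p,w)$. An arc $uv\in F(p)$ occurs once or twice, since both $(u,v,p)$ and $(p,u,v)$ may be conflicts. Such an arc belongs to $S$, so $\delta(uv)\ge0$. Consequently,
\[ \sum_{e\in F(p)}\delta(e)\le s(p)\le0. \]
Summing over all pivots proves (a).

For (c), assume that the current digraph has no cycle of length two and that pivoting on $p$ inserts $uv$. Then $up$ and $pv$ are arcs, and so $vp$ is not. Hence $vu$ is not inserted. If $vu$ is an arc, then $(v,u,p)$ is a conflict and $vu$ is deleted. So no cycle of length two arises.

Finally, there are $\Oh(n^3)$ conflicts, and each disappears once. Keeping a list of the conflicts of every pair and every vertex, we can maintain all values $s(p)$ within the stated bound.
\end{proof}

\subsection{From Labelings to Transitive Digraphs}

We first show that ignoring newly created conflicts changes the optimum by at most a constant factor. This is the directed counterpart of the bounds in~\cite{Veldt}.

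\begin{theorem}\label{thm:stc}
Given a labeling $W$ of $G=(V,A)$, one can make $G$ transitive by at most $3|W|$ modifications in $\Oh(n^3)$ time. If $W$ is an STC-labeling, then at most $2|W|$ deletions suffice.
\end{theorem}

\begin{proof}
Let $S:=A\setminus W$ be the set of strong arcs. The closing pair of any conflict of $S$ is weak. Indeed, if this pair is an arc of $G$, then it lies in $A\setminus S$. Otherwise, the conflict is a conflict of $G$ with two strong arcs.

Apply Lemma~\ref{lem:pivot} with $\delta(e):=1$ for $e\in S$ and $\delta(e):=-2$ for $e\notin S$. We get $R\setminus S\subseteq W$ and $|S\setminus R|\le2r$, where $r:=|R\setminus S|\le|W|$. Every pair in $A\sd R$ is in $W$ or in $S\setminus R$, so $|A\sd R|\le3|W|$. If $W\subseteq A$, then $R\subseteq A$ and
\[ |A\setminus R|=(|W|-r)+|S\setminus R|\le|W|+r\le2|W|. \qedhere \]
\end{proof}

\subsection{The Approximability of Both Problems}

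To obtain better ratios, we take the strong pairs from a linear program. It has a variable $x_e\in[0,1]$ for every pair $e$, where $x_e=0$ stands for the presence of $e$ in the solution:
\begin{equation}\label{eq:lp}
\min\ \sum_{e\in A}x_e+\sum_{e\notin A}(1-x_e)
\qquad\text{subject to}\qquad x_{uw}\le x_{uv}+x_{vw}\ \text{ for all distinct }u,v,w.
\end{equation}
For TD we additionally require $x_e=1$ for all $e\notin A$. Every solution $R$ gives a feasible integral point of value $|A\sd R|$.

\begin{theorem}\label{thm:approx}
There are deterministic polynomial-time approximation algorithms with ratio $3$ for TE and with ratio $2$ for TD.
\end{theorem}

\begin{proof}
Let $x$ be an optimal solution of the linear program for the respective problem.

\textbf{Case 1: TE.} Let $S:=\{e\mid x_e<1/3\}$ and
\[ \delta(e):=\begin{cases}1-3x_e&\text{if }e\in S,\\ 3x_e-2&\text{if }e\notin S.\end{cases} \]
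Then $\delta\ge0$ on $S$. For a conflict $(u,v,w)$ of $S$, the three values sum to $3(x_{uw}-x_{uv}-x_{vw})\le0$. Let $R$ be the result of Lemma~\ref{lem:pivot}.

Define the \emph{excess} of a pair $e$ as its contribution to $|A\sd R|$ minus three times its contribution to the objective in~\eqref{eq:lp}. The possible values are as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
position of $e$ & excess if $e\in A$ & excess if $e\notin A$ & upper bound\\
\hline
$e\in S$, $e\in R$ & $-3x_e$ & $3x_e-2$ & $0$\\
$e\notin S$, $e\notin R$ & $1-3x_e$ & $3x_e-3$ & $0$\\
$e\in S$, $e\notin R$ & $1-3x_e$ & $3x_e-3$ & $\delta(e)$\\
$e\notin S$, $e\in R$ & $-3x_e$ & $3x_e-2$ & $\delta(e)$\\
\hline
\end{tabular}
\end{center}
The first and third row use $x_e<1/3$, and the second and fourth row use $x_e\ge1/3$. The total excess is at most $\sum_{e\in S\sd R}\delta(e)\le0$. Hence $|A\sd R|$ is at most three times the value of~\eqref{eq:lp}.

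\textbf{Case 2: TD.} Let $S:=\{e\mid x_e<1/2\}\subseteq A$. Put $\delta(e):=1-2x_e$ for $e\in S$ and $\delta(e):=-2x_e$ for $e\notin S$. Again $\delta\ge0$ on $S$. For a conflict $(u,v,w)$ of $S$, the three values sum to
\[ 2-2(x_{uv}+x_{vw})-2x_{uw}\le2-4x_{uw}\le0. \]
Moreover, $x_{uw}\le x_{uv}+x_{vw}<1$, so $uw\in A$. By Lemma~\ref{lem:pivot}(b), the resulting digraph satisfies $R\subseteq A$.

Define the excess of an arc $e\in A$ as $-2x_e$ if $e\in R$ and as $1-2x_e$ if $e\notin R$. It equals $\delta(e)$ for $e\in S\sd R$ and is at most zero for all other arcs. By Lemma~\ref{lem:pivot}(a), we get $|A\setminus R|\le2\sum_{e\in A}x_e$.
\end{proof}

In some applications the hierarchy must be acyclic. The same ratios hold in this case.

\begin{corollary}
Turning a digraph into a strict partial order can be approximated within ratio $3$ by insertions and deletions, and within ratio $2$ by deletions only.
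\end{corollary}

\begin{proof}
Add the valid constraints $x_{uv}+x_{vu}\ge1$ to~\eqref{eq:lp}. Then $S$ has no cycle of length two in either case of the previous proof. By Lemma~\ref{lem:pivot}(c), neither has the transitive digraph $R$.
\end{proof}

Finally, we show that the ratios cannot be made arbitrarily close to one.

\begin{theorem}\label{thm:apx}
On acyclic digraphs, it is NP-hard to approximate TE or TD within $1.07$. Under the Unique Games Conjecture, the same holds for every constant ratio below $6/5$.
\end{theorem}

\begin{proof}
We show that ratio $\rho$ for either problem gives ratio $5\rho-4$ for \textsc{Vertex Cover}. By the theorem of Nemhauser and Trotter~\cite{NT}, it suffices to consider graphs $H$ whose vertex cover number $\tau$ is at least half the number $N$ of vertices. By Lemma~\ref{lem:reduction}, the optimum for $D(H)$ is $2N+\tau$, and a $\rho$-approximate solution yields a vertex cover of size at most
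\[ \rho(2N+\tau)-2N=\tau+(\rho-1)(2N+\tau)\le(5\rho-4)\tau. \]
Approximating \textsc{Vertex Cover} within $1.36$ is NP-hard~\cite{DS}. Under the Unique Games Conjecture, this is true for every constant ratio below $2$~\cite{KR}.
\end{proof}

A recent preprint~\cite{OpenAI} announces the factor-two hardness of \textsc{Vertex Cover} without the conjecture. That result would make the bound $6/5$ unconditional.

\section{Outlook}

The remaining gaps concern constants. \textsc{Cluster Editing} has a kernel with $2k$ vertices, and we do not know whether TE has one as well. Rule~\ref{rule} lets each vertex of $Z$ certify only one modification, so there may be room for improvement.

The approximation thresholds lie between $6/5$ and $3$ for TE and between $6/5$ and $2$ for TD, assuming the Unique Games Conjecture. A ratio below $2$ for TD would be of particular interest, because it would separate the problem from \textsc{Cluster Deletion}~\cite{CX}. It is also open whether the factors in Theorem~\ref{thm:stc} are tight. Finally, Proposition~\ref{prop:cut} splits off an independent subproblem at every vertex, and it would be interesting to use this to beat the running time $\Oh(2.57^k+n^3)$ for TE.

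\end{document}
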